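\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\bl}{Bl}
\DeclareMathOperator{\vol}{vol}

\title{Directed algebraic cobordism and the splitting principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Lin, Qu and Wang asked whether varieties with vector bundles can be reduced to toric ones when degenerations are used only in the directions available in Gromov--Witten theory. We answer this question. The reduction fails in every dimension at least two, and it fails for some simply connected Calabi--Yau threefolds. For surfaces of general type we determine the obstruction exactly. On the other hand, forward degenerations alone reduce every list of bundles to split bundles on the toric factor of a product.
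\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper concerns a question from the study of the $K$-equivalence conjecture in Gromov--Witten theory. Lee, Lin, Qu and Wang \cite{LLQW} proved that ordinary flops preserve big quantum rings. The local model of such a flop is built from a variety with two vector bundles, and their proof simplifies these data by degenerations.

By \cite{LvP, LeP}, every variety with a list of bundles is equivalent, modulo double point relations, to a rational combination of products of projective spaces with split bundles. This suggests a reduction to toric geometry. The difficulty is that a degeneration formula passes information from the special fiber to the general fiber, whereas a relation in cobordism can be solved for any of its terms. In \cite{LLQW} the reverse passage is established only for deformation to the normal cone. The last section of that paper asks whether the reduction survives when only these directions are allowed.

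\subsection{Main results}
We work over $\cc$. Fix ranks $r_1,\dots,r_m$, with $m=0$ allowed. A \emph{configuration} is a connected smooth projective variety $S$ with a list $\bF$ of vector bundles of these ranks. It is \emph{toric} if $S$ is toric and each bundle is a sum of line bundles. The question involves two moves:
\begin{itemize}
\item[(F)] pass from the pieces of the special fiber of a double point degeneration to a smooth fiber;
\item[(B)] pass from a configuration to its blow-up along a smooth center.
\end{itemize}
We read it as asking whether these moves generate all configurations from the toric ones. Our negative results allow two stronger moves: $(\mathrm F^+)$ uses any semistable degeneration, and $(\mathrm B^+)$ uses any birational map. Precise definitions are in Section~\ref{s:moves}.

The first result says that the bundles cause no obstruction.

\begin{thm}\label{t:product}
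Let $\cC$ be a class of configurations such that
\begin{enumerate}
\item $\cC$ is closed under \textup{(F)};
\item $\cC$ contains the toric configurations;
\item if $(V,\bF)$ is toric and $T$ is any connected smooth projective variety, then $(T\times V,\mathrm{pr}_V^*\bF)\in\cC$.
\end{enumerate}
Then $\cC$ contains every configuration. It suffices to assume \textup{(1)} for degenerations in which every rational cohomology class of the smooth fiber extends to the total space.
\end{thm}

Condition (3) cannot be dropped, so the question itself has a negative answer.

\begin{thm}\label{t:rigid}
Let $R$ be a smooth projective variety with $H^1(R,T_R)=0$. Assume that $K_R$ is ample, or that $R$ is a threefold with $K_R$ trivial. If a configuration on $R$ is generated by a class $\mathcal G$ under $(\mathrm F^+)$ and $(\mathrm B^+)$, then some member of $\mathcal G$ is birational to $R$. In particular:
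\begin{enumerate}
\item in each dimension $n\ge2$, a class generating all configurations contains infinitely many deformation types of $n$-folds of general type;
\item some simply connected Calabi--Yau threefold is not generated by toric configurations.
\end{enumerate}
\end{thm}

By contrast, the cobordism groups of \cite{LvP, LeP} have finite rank in each dimension.

For surfaces of general type there is an exact criterion. Here $m=0$, and $\vol(S)$ denotes the volume of $K_S$.

\begin{thm}\label{t:surface}
Let $S$ be a surface of general type, and let $\fM$ be the connected component of Gieseker's moduli space containing its canonical model. Allow the moves $(\mathrm F^+)$, $(\mathrm B^+)$ and deformation equivalence of compact complex surfaces. Then $S$ is generated by the surfaces of volume less than $\vol(S)$ if and only if $\fM$ is not compact.
\end{thm}

These moves never use varieties of larger dimension. The last result gives an obstruction that persists when such varieties are allowed. A \emph{ball quotient} will mean a compact quotient of the unit ball in $\cc^d$, with $d\ge2$, by a torsion-free lattice.

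\begin{thm}\label{t:ball}
Let $\cN$ be the class of connected smooth projective varieties with no surjective morphism to a ball quotient. Then $\cN$ contains all curves and all varieties whose fundamental group has no nonabelian free subgroup. It is closed under $(\mathrm F^+)$, homotopy equivalence, products, and passage to the target of a dominant rational map.
\end{thm}

These results fall short of the $K$-equivalence conjecture. They settle the geometric question of \cite{LLQW}, but no new identity of Gromov--Witten invariants is proved here.

\subsection{Outline of the strategy}
Theorem~\ref{t:product} is proved for bundles with toric fibers over a base $T$, by induction on $\dim T$. There are three steps.
\begin{itemize}
\item[(i)] Blow up $T$ until the structure group reduces to a Borel subgroup.
\item[(ii)] Deform the structure group to a torus.
\item[(iii)] Trivialize the torus bundle by degenerating $T$ along divisors.
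\end{itemize}
Steps (i) and (ii), and the idea of enlarging the fiber to keep the induction on $\dim T$, come from \cite{LLQW}. Deformation to the normal cone is also the basic tool of \cite{LvP, LeP}. In step (iii) we move the twisting along a divisor into the toric fiber. Every new piece then lies over a base of smaller dimension, so no relation has to be inverted.

The negative results rest on properties that pass from a smooth fiber to some component of the special fiber. For Theorems~\ref{t:rigid} and~\ref{t:surface} we use the persistence of non-uniruled components, an idea of Matsusaka and Mumford \cite{MM}. For Theorem~\ref{t:ball} we use Siu's rigidity theorem \cite{Siu80}.

\subsection{Outline of the contents}
Section~1 defines the moves and treats base change. Section~2 proves Theorem~\ref{t:product}. Section~3 proves Theorems~\ref{t:rigid} and~\ref{t:surface}. Section~4 proves Theorem~\ref{t:ball} and ends with comments on Gromov--Witten theory.

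\section{Notations and basic facts}

\subsection{The moves}\label{s:moves}
Projective bundles parametrize lines. Classes of configurations are closed under isomorphism. A disconnected variety with bundles belongs to a class when each of its components does.

A \emph{semistable family} is a projective morphism $\pi:\cS\to B$ with connected fibers, from a smooth variety onto a smooth connected curve with a marked point $0$. We require that $\pi$ be smooth away from $0$ and that $S_0=\pi^{-1}(0)$ be a reduced simple normal crossing divisor. The other fibers are denoted $S_b$.

It is a \emph{double point degeneration} if $S_0=Y_1\cup Y_2$, where $Y_1$ and $Y_2$ are smooth and meet transversally along $D$. We allow $Y_2=\emptyset$, so smooth families are included. Put $P_D=\bp_D(N_{D/Y_1}\oplus\oo)$.

\begin{defn}
A class $\cC$ is closed under a move if it has the corresponding property below.
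\begin{itemize}
\item[(F)] Let $\bF$ be a list of bundles on a double point degeneration. If its pullbacks to $Y_1$, $Y_2$, $D$ and $P_D$ belong to $\cC$, so does its restriction to each $S_b$ with $b\neq0$.
\item[(B)] Let $Z\subset S$ be smooth with normal bundle $N$. If $(S,\bF)$ and its pullbacks to $\bp_Z(N)$ and $\bp_Z(N\oplus\oo)$ belong to $\cC$, so does its pullback to $\bl_ZS$.
\item[$(\mathrm F^+)$] Let $\bF$ be a list of bundles on a semistable family. If its restrictions to the irreducible components of $S_0$ belong to $\cC$, so does its restriction to each $S_b$ with $b\ne0$.
\item[$(\mathrm B^+)$] If $(S,\bF)\in\cC$ and $S'$ is birational to $S$, then $(S',\bF')\in\cC$ for every list $\bF'$.
\end{itemize}
The class \emph{generated} by $\mathcal G$ under a set of moves is the smallest class containing $\mathcal G$ and closed under them.
\end{defn}

Closure under $(\mathrm F^+)$ implies closure under (F), and closure under $(\mathrm B^+)$ implies closure under (B).

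\subsection{Base change}
Let $\cS\to B$ be semistable. Let $B'\to B$ be a finite surjection from a smooth connected curve, and choose $0'$ over $0$. We remove the other points over $0$ from $B'$ and put $\cS'=\cS\times_BB'$. This is flat over $B'$, and its fiber over $0'$ is $S_0$.

\begin{lemma}\label{l:base}
The variety $\cS'$ is normal. Moreover:
\begin{enumerate}
\item Every rational map from $\cS'$ to a projective variety without rational curves is a morphism.
\item Let $\cX\to B'$ be flat and projective, with $\cX$ normal and birational to $\cS'$ over $B'$. If its fiber over $0'$ is integral and not uniruled, then that fiber is birational to a component of $S_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $S_0$, the variety $\cS'$ has local equations $x_1\cdots x_k=s^e$. It is a toroidal embedding without self-intersection, and in particular it is normal. By \cite{KKMS} it has a toroidal resolution $\rho:\cS''\to\cS'$. The fibers of $\rho$ are connected unions of complete toric varieties, and its exceptional divisors are uniruled.

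In (1), the induced map on the smooth variety $\cS''$ is a morphism \cite[VI.1]{Ko96}. It is constant on the fibers of $\rho$, so it descends to $\cS'$ by normality.

In (2), the fiber defines a divisorial valuation of the function field of $\cS'$. Suppose its center on $\cS'$ is not a divisor. Then it is either a $\rho$-exceptional divisor, or exceptional over the smooth variety $\cS''$. In the second case it is ruled, by Abhyankar's theorem \cite[VI.1]{Ko96}. Both cases contradict the hypothesis. Hence the center is a divisor, and it lies in $S_0$.
\end{proof}

\begin{lemma}\label{l:spread}
Let $R$ be a projective variety. Suppose that uncountably many fibers $S_b$ admit a dominant (resp.\ birational) rational map to $R$. Then for some $B'$ there is a rational map $\cS'\dashrightarrow R$ which is dominant (resp.\ birational) on the general fiber.
\end{lemma}

\begin{proof}
The closures of the graphs give points of the relative Hilbert scheme of $\cS\times R$ over $B\setminus\{0\}$. This scheme is a countable union of schemes of finite type. On each of them, the graphs of maps of the required kind form a constructible subset. One such subset has infinite image in $B$, so it dominates $B$. Choose a closed point of its generic fiber, and take for $B'$ the normalization of $B$ in the residue field.
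\end{proof}

\section{Reduction to products}

Throughout this section, $\cC$ satisfies the hypotheses of Theorem~\ref{t:product}.

\subsection{The inductive statement}
Let $G$ be a product of general linear groups, with diagonal torus $H$. The case $G=H$ is allowed.

\begin{defn}
A \emph{toric $G$-model} is a smooth projective toric variety $V$ with an action of $G$ and a list of $G$-equivariant bundles of ranks $r_1,\dots,r_m$, such that
\begin{enumerate}
\item $H$ acts through a homomorphism to the dense torus of $V$;
\item each bundle is $H$-equivariantly a sum of line bundles.
\end{enumerate}
\end{defn}

For a principal $G$-bundle $Q$ on a smooth variety $T$, we write $Q(V)$ for $Q\times^GV$ with the induced bundles. It is smooth over $T$. It is also projective over $T$, because $V$ has a $G$-linearized ample line bundle. We prove the following statement by induction on $d$.

\medskip\noindent
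$(*)_d$\quad \emph{For every $G$, every toric $G$-model $V$, and every principal $G$-bundle $Q$ on a smooth projective variety of dimension at most $d$, we have $Q(V)\in\cC$.}
\medskip

We record how to enlarge the fiber. Let $U$ be one of
\[
\bp^{c-1},\qquad \bp(\cc^c\oplus\cc),\qquad \bp_{\bp^{c-1}}(\oo(-1)\oplus\oo),
\]
with its natural action of $GL_c$. Then $V\times U$, with the bundles pulled back from $V$, is a toric $(G\times GL_c)$-model.

Now let $Z$ be smooth and projective with $\dim Z<d$. Let $Q$ be a principal $G$-bundle and $N$ a vector bundle of rank $c$ on $Z$. Applying $(*)_{d-1}$ to the three models $V\times U$ shows that $\cC$ contains the pullbacks of $Q(V)$ to
\begin{equation}\label{e:three}
\bp_Z(N),\qquad \bp_Z(N\oplus\oo),\qquad \bp_{\bp_Z(N)}(\oo(-1)\oplus\oo).
\end{equation}

In the next three lemmas we assume $(*)_{d-1}$, and $T$ is connected, smooth and projective of dimension $d\ge1$.

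\subsection{Reduction of the structure group}

\begin{lemma}\label{l:blow}
Let $\phi:\tilde T\to T$ be the blow-up along a smooth connected subvariety $Z\neq T$. If $(\phi^*Q)(V)\in\cC$, then $Q(V)\in\cC$.
\end{lemma}

\begin{proof}
Let $N=N_{Z/T}$ and $W=\bl_{Z\times0}(T\times\A^1)$. Pull $Q$ back to $W$ and form the associated bundle with fiber $V$. This is a double point degeneration over $\A^1$, with fiber $Q(V)$ over $1$.

The component $Y_1$ lying over $\tilde T$ is $(\phi^*Q)(V)$. The pieces $D$, $Y_2$ and $P_D$ are the pullbacks of $(Q|_Z)(V)$ to the three varieties in \eqref{e:three}. All four lie in $\cC$, so (F) applies.
\end{proof}

\begin{lemma}\label{l:graded}
Suppose that the vector bundles defining $Q$ have complete flags of subbundles. Let $Q_H$ be the $H$-bundle defined by their graded pieces. If $Q_H(V)\in\cC$, then $Q(V)\in\cC$.
\end{lemma}

\begin{proof}
The Rees construction gives vector bundles on $T\times\A^1$ which restrict to the given bundles over $1$ and to their associated graded bundles over $0$. They define a principal $G$-bundle. The associated bundle with fiber $V$ is a smooth projective family with fibers $Q(V)$ and $Q_H(V)$ over $1$ and $0$. Apply (F).
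\end{proof}

\subsection{Removing a divisor}
Now let $G=H$. For a line bundle $L$ and a cocharacter $\lambda:\Gm\to H$, let $L^\lambda$ be the induced principal $H$-bundle. We write the group law on $H$-bundles multiplicatively.

Let $\Gm$ act on $\bp^1=\bp(\cc\oplus\cc)$ by scaling the first summand. Let $p$ be the fixed point given by the second summand. As $p$ is invariant, $\oo(p)$ has a natural linearization. Define
\[
V_\lambda=\oo_{\bp^1}(p)^\lambda\times^HV .
\]
The group $\Gm$ acts on $V_\lambda$ through the linearization. Since $H$ is commutative, it acts on the fibers of $V_\lambda\to\bp^1$. The two actions commute.

With its induced bundles, $V_\lambda$ is a toric $(H\times\Gm)$-model. Indeed, the frame bundle of $\oo(p)$ is isomorphic to $\A^2\setminus0$. Thus $V_\lambda$ is the quotient of the toric variety $(\A^2\setminus0)\times V$ by a freely acting subtorus, and $H\times\Gm$ acts through the dense torus of this quotient. Each $H$-equivariant line bundle on $V$ induces an $(H\times\Gm)$-equivariant line bundle on $V_\lambda$, so the bundles split as required.

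\begin{lemma}\label{l:divisor}
Let $A\subset T$ be a smooth connected divisor, and let $Q=Q'\cdot\oo(A)^\lambda$. If $Q'(V)\in\cC$, then $Q(V)\in\cC$.
\end{lemma}

\begin{proof}
Let $N=N_{A/T}$ and $W=\bl_{A\times0}(T\times\A^1)$. The special fiber of $W$ is the union of $T$ and $P=\bp_A(N\oplus\oo)$, glued along $A=\bp_A(N)$. Let $\mathcal A\subset W$ be the strict transform of $A\times\A^1$. It is disjoint from the component $T$, and it meets $P$ transversally in the section $A_0=\bp_A(\oo)$.

Pull $Q'$ back to $W$ and put
\[
\mathcal Q=Q'\cdot\oo_W(\mathcal A)^\lambda .
\]
Then $\mathcal Q(V)\to\A^1$ is a double point degeneration with fiber $Q(V)$ over $1$. We check its four pieces.

Since $\mathcal A$ misses $T$, the component $Y_1$ over $T$ is $Q'(V)$. It lies in $\cC$ by assumption. The double locus is $D=(Q'|_A)(V)$, and $P_D$ is its pullback to $\bp_A(N\oplus\oo)$. Both lie in $\cC$ by \eqref{e:three}.

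The component $Y_2$ is the bundle with fiber $V$ over $P$ associated with $Q'\cdot\oo_P(A_0)^\lambda$. The pair $(P,A_0)$ is obtained from $(\bp^1,p)$ by twisting with the frame bundle $N^\times$ of $N$. On an open subset of $A$ where $Q'$ and $N$ are trivial, $Y_2\to A$ is therefore the trivial bundle with fiber $V_\lambda$. Changes of the two trivializations act through $H$ and $\Gm$, respectively. Hence, as configurations,
\[
Y_2\cong\big(Q'|_A\times_AN^\times\big)(V_\lambda).
\]
This lies in $\cC$ by $(*)_{d-1}$, because $\dim A=d-1$. Apply (F).
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t:product}}
The statement $(*)_0$ follows from hypothesis (2). Assume $(*)_{d-1}$, and let $Q$ be a principal $G$-bundle on a connected $T$ of dimension $d$.

The bundle of complete flags in the vector bundles defining $Q$ has a rational section. By Hironaka's theorem, this section becomes a morphism after a sequence of blow-ups with smooth centers. By Lemmas~\ref{l:blow} and~\ref{l:graded}, we may therefore assume that $G=H$.

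Every line bundle on $T$ is a difference of very ample line bundles. By Bertini's theorem we can write
\[
Q=\oo(A_1)^{\lambda_1}\cdots\oo(A_k)^{\lambda_k}
\]
with each $A_j$ smooth and connected. After $k$ applications of Lemma~\ref{l:divisor}, we may assume that $Q$ is trivial. Then $Q(V)=T\times V$ lies in $\cC$ by hypothesis (3). This proves $(*)_d$.

Given any configuration $(S,\bF)$, take $G=\prod GL_{r_i}$. Let $V$ be a point with the standard representations, and let $Q$ be the frame bundle of $\bF$. Then $(S,\bF)=Q(V)\in\cC$.

It remains to check the assertion about cohomology. Every degeneration used above is an associated bundle with fiber $V$ over a variety $W$, where $W$ is $T\times\A^1$ or a blow-up of it. The projection $W\to T$ shows that every class on the fiber $T$ over $1$ extends to $W$. The map $H^*_G(V,\qq)\to H^*(V,\qq)$ is surjective, because $G$ is connected and both $V$ and $BG$ have only even cohomology. By the Leray--Hirsch theorem, $H^*(Q(V),\qq)$ is generated by classes from $T$ and from $H^*_G(V,\qq)$. Both kinds extend to the total space. \qed

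\section{Birational obstructions}

\subsection{Rigid varieties}

\begin{prop}\label{p:rigid}
Let $R$ be as in Theorem~\ref{t:rigid}. If a fiber $S_b$, $b\neq0$, of a semistable family is birational to $R$, then so is some component of $S_0$.
\end{prop}

\begin{proof}
We first show that all fibers near $b$, in the analytic topology, are birational to $R$.

Suppose $K_R$ is ample. The plurigenera of the smooth fibers are constant \cite{Siu98}, so the relative canonical algebra over $B\setminus\{0\}$ commutes with base change. It is finitely generated \cite{BCHM}. Hence the canonical models of the fibers form a flat projective family, whose fiber over $b$ is $R$. This family is smooth near $b$. Since $H^1(R,T_R)=0$, its nearby fibers are isomorphic to $R$.

Suppose $R$ is a threefold with trivial canonical bundle. We use the minimal model program in families of Koll\'ar and Mori \cite[\S12.4]{KM92}. After a finite base change near $b$, it gives a flat projective family of $\qq$-factorial terminal minimal models, fiberwise birational to the given family. Let $R'$ be its fiber at a point over $b$. By \cite{Ko89}, $R'$ is connected to $R$ by flops, is smooth, and has the same Hodge numbers. Its canonical bundle is trivial, so
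\[
h^1(R',T_{R'})=h^{2,1}(R')=h^{2,1}(R)=h^1(R,T_R)=0 .
\]
The nearby minimal models are therefore isomorphic to $R'$.

In both cases Lemma~\ref{l:spread} gives a base change for which $\cS'$ is birational to $R\times B'$ over $B'$. As $R$ is not uniruled, Lemma~\ref{l:base}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Consider the configurations whose underlying variety is not birational to $R$. This class is closed under $(\mathrm B^+)$, and it is closed under $(\mathrm F^+)$ by Proposition~\ref{p:rigid}. If it contains $\mathcal G$, it contains everything generated by $\mathcal G$. This proves the first assertion.

For (1), choose a ball quotient $R$ of dimension $n$ \cite{Bo}. Its fundamental group is infinite and residually finite, so it has connected \'etale covers $R_k$ of strictly increasing degrees. Each $R_k$ has ample canonical bundle, and $H^1(R_k,T_{R_k})=0$ by \cite{CV}. A generating class must therefore contain a variety birational to each $R_k$. These varieties have distinct canonical volumes, so they have distinct deformation types.

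For (2), let $E$ be the elliptic curve with an automorphism of order three. Let $R$ be the blow-up of the $27$ singular points of $E^3/\mu_3$, for the diagonal action. This is a simply connected Calabi--Yau threefold with $h^{2,1}=0$ \cite{Bea}. It is not rational, so it is not birational to a toric variety.
\end{proof}

\subsection{Surfaces of general type}
We use the standard fact that two minimal surfaces of general type are deformation equivalent exactly when their canonical models lie in the same connected component of Gieseker's moduli space. Deformations of non-minimal surfaces also preserve this component. See \cite{Ca}.

\begin{proof}[Proof of Theorem~\ref{t:surface}]
Put $v=\vol(S)$.

\emph{Suppose $\fM$ is compact.} Consider a semistable family in which a smooth fiber has canonical model in $\fM$. The canonical models of the smooth fibers form a family over $B\setminus\{0\}$. The moduli stack of canonical surfaces is a separated Deligne--Mumford stack, so its component over $\fM$ is proper. After a finite base change, the family therefore extends to $\cX\to B'$, with special fiber a canonical surface in $\fM$. By Lemma~\ref{l:base}(2), some component of $S_0$ is birational to this surface.

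Hence the surfaces not birational to any member of $\fM$ form a class closed under $(\mathrm F^+)$. This class is also closed under the other two moves. It contains every surface of volume less than $v$, and it does not contain $S$.

\emph{Suppose $\fM$ is not compact.} There is then a family of canonical surfaces in $\fM$ over a punctured curve with no limit in $\fM$. After a base change, semistable reduction \cite{KKMS} gives a semistable family $\cS\to B$ whose smooth fibers are birational to these surfaces. Birational maps and deformation equivalence lead from any such fiber to $S$. It thus suffices to show that every component $Y$ of $S_0$ has volume less than $v$.

Let $\cX\to B$ be the relative canonical model. Its special fiber $X_0$ is a stable surface with $K_{X_0}^2=v$ \cite{KSB}. If $Y$ is contracted by $\cS\dashrightarrow\cX$, it is uniruled, since $\cX$ has canonical singularities \cite{HM}. Its volume is then zero.

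Otherwise $Y$ is birational to a component $X^\nu$ of the normalization of $X_0$. Let $\Delta\subset X^\nu$ be the conductor, and let $\mu:Y'\to X^\nu$ be the minimal resolution. Then
\[
L:=\mu^*(K_{X^\nu}+\Delta)=K_{Y'}+\Gamma
\]
is nef and big, and $\Gamma$ is effective. Therefore
\[
\vol(Y)=\vol(L-\Gamma)\le L^2\le v .
\]
Suppose equality holds throughout. Since $K_{X_0}$ is ample, $L^2=v$ forces $X_0$ to be irreducible. Subtracting a nonzero effective divisor from a nef and big divisor strictly lowers its volume \cite{FKL}, so $\Gamma=0$. Then $\Delta=0$, and $X_0$ is normal with Du Val singularities. Thus $X_0$ is a limit of the family in $\fM$, a contradiction.
\end{proof}

\section{A homotopy obstruction}

\subsection{Maps to ball quotients}
Let $R$ be a ball quotient of dimension $d\ge2$, with lattice $\Pi$ and K\"ahler form $\omega$ induced from the ball. The complex conjugate $\bar R$ is again a ball quotient. Neither contains a rational curve.

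Siu's theorem \cite{Siu80} gives the following. A harmonic map from a compact K\"ahler manifold to $R$ is holomorphic or antiholomorphic if it has real rank at least four at some point.

\begin{lemma}\label{l:siu}
A connected smooth projective variety $Y$ admits a surjective morphism to $R$ or to $\bar R$ if and only if there is a continuous map $f:Y\to R$ with $f^*[\omega]^d\ne0$.
\end{lemma}

\begin{proof}
A surjective morphism of smooth projective varieties is injective on real cohomology. This gives one implication.

Conversely, $R$ has negative sectional curvature, so $f$ is homotopic to a harmonic map $g$ \cite{ES}. The form $g^*\omega^d$ is not identically zero, so $g$ has real rank $2d\ge4$ somewhere. By Siu's theorem, $g$ is a holomorphic map to $R$ or to $\bar R$. It is algebraic by Chow's theorem, and it is surjective because it is proper and has maximal rank somewhere.
\end{proof}

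\subsection{Proof of Theorem~\ref{t:ball}}
Curves lie in $\cN$ by dimension. If $Y\to R$ is surjective, the image of $\pi_1(Y)$ has finite index in $\Pi$. This image contains a nonabelian free group, which lifts to $\pi_1(Y)$. This proves the first assertion.

Closure under homotopy equivalence follows from Lemma~\ref{l:siu}.

Let $Y\dashrightarrow Y'$ be dominant, and suppose $Y'$ maps onto $R$. The composite is a morphism, since $Y$ is smooth and $R$ has no rational curves. It is surjective. Hence $Y\in\cN$ implies $Y'\in\cN$.

Let $f:Y_1\times Y_2\to R$ be surjective. The images $\Pi_i$ of the groups $\pi_1(Y_i)$ commute and generate a subgroup of finite index in $\Pi$. Since $R$ is compact and negatively curved, the centralizer of a nontrivial element of $\Pi$ is cyclic. If both $\Pi_i$ were nontrivial, both would be cyclic, and $\Pi$ would be virtually abelian. This is impossible, so we may assume $\Pi_2$ is trivial. Then $f$ lifts to the ball on each $\{y\}\times Y_2$, and it is constant there. Hence $Y_1$ maps onto $R$. This proves closure under products.

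Finally, let $\cS\to B$ be semistable of relative dimension $n$, and suppose some $S_b$ with $b\ne0$ maps onto $R$. The smooth fibers are diffeomorphic, so each maps onto $R$ or $\bar R$ by Lemma~\ref{l:siu}. Replacing $R$ by $\bar R$ if necessary, we may assume that uncountably many map onto $R$. Lemmas~\ref{l:spread} and~\ref{l:base}(1) then give a morphism $f:\cS'\to R$ which is surjective on the general fiber.

Let $h$ be a relatively ample class on $\cS'$. The degree of $(f^*K_R)^d\cdot h^{n-d}$ is positive on the general fiber, and it is constant in the flat family. Hence
\[
\sum_{Y\subset S_0}\ (f^*K_R)^d\cdot h^{n-d}\cdot Y>0,
\]
where $Y$ runs over the components of $S_0$. A component with a nonzero term maps onto $R$. Thus $\cN$ is closed under $(\mathrm F^+)$. \qed

\subsection{Comments on Gromov--Witten theory}

\begin{remark}
For a product $T\times V$ with bundles pulled back from $V$, the local model of the ordinary flop is the product of $T$ with the local model over $V$. Hypothesis (3) of Theorem~\ref{t:product} is therefore the situation addressed by the product formula \cite{Be}. The cobordism step of the proof proposed in \cite{LLQW} can thus be replaced by a reduction that inverts no double point relation. We do not verify here the Gromov--Witten statements needed to apply this reduction in higher genus.
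\end{remark}

\begin{remark}
Levine and Pandharipande conjectured that cohomological Gromov--Witten classes are tautological \cite{LvP}. By work of Maulik and Ranganathan, this property passes from the strata of a simple normal crossing degeneration to its smooth fibers; see \cite[Theorem~36]{Ra}. Theorem~\ref{t:ball} gives a limit to this method. No sequence of complex semistable degenerations, products and birational modifications reaches a ball quotient, such as a fake projective plane, from curves, abelian varieties and simply connected varieties.
\end{remark}

\begin{thebibliography}{KKMS}

\bibitem[Bea]{Bea} A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983.

\bibitem[Be]{Be} K.~Behrend, \emph{The product formula for Gromov--Witten invariants}, J. Algebraic Geom. 8 (1999).

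\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bo]{Bo} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963).

\bibitem[CV]{CV} E.~Calabi and E.~Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. 71 (1960).

\bibitem[Ca]{Ca} F.~Catanese, \emph{A superficial working guide to deformations and moduli}, in Handbook of moduli, Vol.~I, International Press, 2013.

\bibitem[ES]{ES} J.~Eells and J.~H.~Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964).

\bibitem[FKL]{FKL} M.~Fulger, J.~Koll\'ar and B.~Lehmann, \emph{Volume and Hilbert function of $\mathbb R$-divisors}, Michigan Math. J. 65 (2016).

\bibitem[HM]{HM} C.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).

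\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Ko89]{Ko89} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).

\bibitem[Ko96]{Ko96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).

\bibitem[KSB]{KSB} J.~Koll\'ar and N.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988).

\bibitem[LLQW]{LLQW} Y.-P.~Lee, H.-W.~Lin, F.~Qu and C.-L.~Wang, \emph{Invariance of quantum rings under ordinary flops III}, Camb. J. Math. 4 (2016).

\bibitem[LeP]{LeP} Y.-P.~Lee and R.~Pandharipande, \emph{Algebraic cobordism of bundles on varieties}, J. Eur. Math. Soc. 14 (2012).

\bibitem[LvP]{LvP} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).

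\bibitem[MM]{MM} T.~Matsusaka and D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).

\bibitem[Ra]{Ra} D.~Ranganathan, \emph{An invitation to the enumerative geometry of degenerations}, arXiv:2602.20840.

\bibitem[Si80]{Siu80} Y.-T.~Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. 112 (1980).

\bibitem[Si98]{Siu98} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math. 134 (1998).

\end{thebibliography}

\end{document}
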